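\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Note}[Proposition]{Note}

\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\epsilon{\varepsilon}

\title[The Costin--Friedman theorems on singular integrals]{A short proof of the Costin--Friedman theorems on singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Costin and Friedman on integration from a singular endpoint. These concern antiderivative operators that respect germs at zero, on the smooth bounded multiples of a continuous, non-integrable function on $(0,1]$. Such operators exist in ZFC, but they are never Borel, their existence is not provable in ZF with Dependent Choice, and no definition provably singles one out.

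Any such operator, evaluated on sums of disjoint bumps, colors the subsets of $\NN$ so that adding one element always changes the color. All the negative results follow by changing one binary digit, either of a real number or of a Cohen generic real. In particular, the models of Solovay and Shelah, on which the original proof depends, are not needed.

\smallskip
\noindent\textbf{MSC classification numbers:} 03E15, 03E25, 03E35, 03E75, 26A36.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the main results of Costin and Friedman \cite{CF} on integrals from zero of continuous functions on $(0,1]$.

If $g$ is not integrable at $0$, giving a meaning to $\int_0^x g$ amounts to choosing a constant of integration. Hadamard's finite part \cite{Hadamard} makes this choice for integrands $s^{\alpha-1}f(s)$ with $f$ smooth enough. The choice is local: integrands that agree near $0$ have integrals that agree near $0$. Costin and Friedman showed that, if only the size of the integrands is restricted, no explicit local choice is available beyond $L^1$.

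Their proof converts an antiderivative operator into a summation operator on $\{0,1\}^{\NN}$, and shows that the latter is not Baire measurable. Unprovability and undefinability are then deduced from the existence of models in which every definable set of reals has the Baire property. Such models were built by Solovay \cite{Solovay} from an inaccessible cardinal, and by Shelah \cite{Shelah} without one. Shelah's theorem is by far the deepest ingredient. The later work on surreal integration \cite{CEF,CE} obtains related negative results, again through these models.

We simplify this in two ways. First, summation operators are replaced by one inequality, \eqref{eq:jump} below, which turns an antiderivative operator into a coloring of the subsets of $\NN$. Second, a direct symmetry argument shows that no such coloring is definable after adding $\aleph_1$ Cohen reals. This replaces the theorems of Solovay and Shelah by a dozen lines of elementary forcing. No result of \cite{CF} is used.

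The ingredients have well-known sources. Testing the operator on a Cantor set of cutoffs of $f$, and reaching a contradiction by altering one coordinate, are ideas of \cite{CF}. Colorings with two colors are the parity functions of \cite{GLR,Serafin}, and it is classical that these are not Borel; see \cite{Leach} for a recent account. The category argument for countably many colors is the standard one, used for the graph $G_0$ in \cite{KST}. Altering a Cohen real outside the domain of a condition is the method by which Feferman \cite{Feferman} excluded nonprincipal ultrafilters. Our contribution is to show that these elementary arguments suffice for all the negative results in \cite[\S3]{CF}.

\section{Setting}\label{Setting}

We write ZFDC for ZF together with Dependent Choice, and assume that ZF is consistent. We let $\NN=\{0,1,\ldots\}$ and identify the set of subsets of $\NN$ with the Cantor space $2^{\NN}$. References to \cite{CF} follow the arXiv version.

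\subsection{Function sets}
The space $C((0,1])$ carries the topology of uniform convergence on compact sets. The letter $f$ always denotes an element of this space, and $f\in L^1$ means $\int_0^1|f|<\infty$. We put
\[
f^{\Join}=\{hf:\ h\in C^\infty((0,1]),\ |h|\le 1\},
\]
with the subspace topology. Borel measurability of a map $f^{\Join}\to C((0,1])$ refers to these topologies.

\subsection{Inverses of differentiation}
\begin{Definition}\label{DOp}
$Op(f^{\Join})$ is the set of maps $P:f^{\Join}\to C^1((0,1])$ such that
\begin{enumerate}[(I)]
\item if $g_1=g_2$ near $0$, then $Pg_1=Pg_2$ near $0$;
\item $(Pg)'=g$ for all $g$ in the domain.
\end{enumerate}
No linearity is assumed.
\end{Definition}

\begin{Definition}\label{DEI}
$EI$ is the set of maps $P:C((0,1])\to C^1((0,1])$ that satisfy (I), (II) and
\begin{enumerate}[(I)]
\setcounter{enumi}{2}
\item $P$ is linear;
\item $(Pg)(x)=\int_0^x g$ whenever $g\in L^1$;
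\item if $g>0$, then near $0$ the function $Pg$ is positive if $g\in L^1$, and negative otherwise.
\end{enumerate}
\end{Definition}

\begin{Note}\label{Ncorr}
Two points in the wording of \cite{CF} need correction.

(1) Condition (V) as printed there asks that $Pg$ be positive near $0$ for every $g>0$. This is impossible, since every antiderivative $\log x+C$ of $1/x$ tends to $-\infty$. With that wording $EI$ would be empty. Our (V) is the sign property that the argument in \cite[\S6.1]{CF} actually gives. The negative results do not involve (V).

(2) One sentence of \cite[\S3]{CF} describes $L^1$ by convergence of the improper integral. The absolute reading is the one needed: $x^{-1}\sin(1/x)$ has a convergent improper integral, yet by Theorem \ref{T1}(b) it admits no Borel operator. Our negative results apply, in particular, to every $f$ whose improper integral diverges.
\end{Note}

\subsection{Theories}\label{Theories}
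Let $\CC$ be the set of finite partial functions from $\omega_1\times\NN$ to $\{0,1\}$, ordered by reverse inclusion. This is the forcing that adds $\aleph_1$ Cohen reals.

\begin{Definition}
A consistent theory $T\supseteq\mathrm{ZFC}$ is \emph{stable} if, for each axiom $\sigma$ of $T$, the theory $T$ proves that $\CC$ forces $\sigma$. The same then holds for each theorem $\sigma$ of $T$.
\end{Definition}

ZFC is stable by the forcing theorem. Its consistent extensions by the usual large cardinal hypotheses are stable by the L\'evy--Solovay theorem: if $\kappa$ is inaccessible, Mahlo, weakly compact, Ramsey, measurable, strong, Woodin, strongly compact, supercompact or huge, it remains so after any forcing of size less than $\kappa$; see \cite{LS}, \cite[Ch.~21]{Jech} and \cite{HW}. Preservation under such mild forcing is also what \cite{CF} requires of a ``usual'' large cardinal hypothesis.

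\section{Main results}\label{Results}

The four theorems below comprise Theorems 14--19 of \cite{CF}, read as in Note \ref{Ncorr}.

\begin{Theorem}\label{T1}
\begin{enumerate}[(a)]
\item In ZFC, the set $EI$ has cardinality $2^{\mathfrak c}$.
\item In ZFDC, some element of $Op(f^{\Join})$ is Borel measurable if and only if $f\in L^1$.
\item In ZFDC, if $Op(f^{\Join})\ne\emptyset$ for some $f\notin L^1$, then some set of reals lacks the Baire property.
\item ZFDC does not prove that $Op(f^{\Join})\ne\emptyset$ for some $f\notin L^1$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T2}
ZFDC neither proves nor refutes $EI\neq\emptyset$. For each $k\in\NN\cup\{\infty\}$, it neither proves nor refutes that $Op(f^{\Join})\ne\emptyset$ for some $f\in C^k((0,1])\setminus L^1$.
\end{Theorem}

We say that a formula $\varphi(x,y)$ \emph{defines $P$ from a real} if, for some real $r$, $P$ is the only set satisfying $\varphi(r,P)$. This covers definitions without parameters, where $x$ does not occur. It also covers the values of a definable function $F$ on a set of reals, by taking $\varphi(x,y)$ to be $y=F(x)$.

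\begin{Theorem}\label{T3}
Let $T$ be stable. There is no formula $\varphi$ for which $T$ proves: ``for some $f\notin L^1$, $\varphi$ defines an element of $Op(f^{\Join})$ from a real.''
\end{Theorem}

A set $E\subseteq\ZZ^4$ \emph{codes} $f$ if, whenever $bd\neq0$ and $0<c/d\le 1$, membership of $(a,b,c,d)$ in $E$ is equivalent to $a/b<f(c/d)$. It is \emph{arithmetically presented} if it is given by a first order formula of $(\ZZ,+,-,\cdot,<,0,1)$.

\begin{Theorem}\label{T4}
Let $T$ be stable, let $E$ be arithmetically presented, and suppose that $T$ proves that $E$ codes a function $f\in C((0,1])$. The following are equivalent.
\begin{enumerate}[(i)]
\item $T$ proves $f\in L^1$.
\item Some formula, provably in $T$, defines an element of $Op(f^{\Join})$ without parameters.
\item Some formula, provably in $T$, defines a function on a set of reals that takes a value in $Op(f^{\Join})$.
\end{enumerate}
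\end{Theorem}

The analysis needed for the negative results is contained in Lemma \ref{Linterface}. Colorings are treated by category in Lemma \ref{Lcategory} and by forcing in Lemma \ref{Lforcing}. The theorems are deduced in \S\ref{Proofs}. The separate result on analytic functions in the appendix of \cite{CF} is not considered here.

\section{The interface lemma}\label{Interface}

\subsection{Informal description}
If $f\notin L^1$, then $f^{\Join}$ contains infinitely many disjoint bumps, each of integral greater than $1$, accumulating only at $0$. Any set of them can be switched on. Switching on one more does not change the germ at $0$, so it must raise the value of the antiderivative at $1$ by the integral of that bump.

\subsection{Detailed results}
\begin{Definition}
A \emph{coloring} is a map $\chi:2^{\NN}\to\ZZ$ such that $\chi(A\cup\{n\})\ne\chi(A)$ whenever $n\notin A$.
\end{Definition}

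\begin{Lemma}[ZFDC]\label{Linterface}
Let $f\notin L^1$. There is a sequence $(u_n)$ in $C((0,1])$ such that $A\mapsto g_A=\sum_{n\in A}u_n$ maps $2^{\NN}$ continuously into $f^{\Join}$, and such that for every $P\in Op(f^{\Join})$ the map
\[
\chi_P(A)=\lfloor (Pg_A)(1)\rfloor
\]
is a coloring.
\end{Lemma}

\begin{proof}
Since $\int_0^a|f|=\infty$ for all $a\in(0,1]$, there are points $1=a_0>a_1>\cdots\to0$ such that $\int_{I_n}|f|>1$, where $I_n=(a_{n+1},a_n)$. Choose $h_n\in C_c^\infty(I_n)$ with $|h_n|\le1$ and $\int h_nf>1$. To obtain it, restrict $\operatorname{sign}f$ to a large compact subinterval of $I_n$ and mollify. Put $u_n=h_nf$.

The sum $\sum_{n\in A}h_n$ is locally finite on $(0,1]$ and its terms have disjoint supports, so $g_A\in f^{\Join}$. On $[a_n,1]$ the function $g_A$ depends only on $A\cap\{0,\ldots,n-1\}$, which gives continuity.

Let $n\notin A$. The function $Pg_{A\cup\{n\}}-Pg_A$ vanishes near $0$ by (I), and has derivative $u_n$ by (II). Hence
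\begin{equation}\label{eq:jump}
(Pg_{A\cup\{n\}})(1)-(Pg_A)(1)=\int_0^1u_n>1,
\end{equation}
and the two integer parts differ.
\end{proof}

\section{Colorings}\label{Colorings}

\subsection{Changing a digit of a real number}
For $t\in[0,1)$ let $D(t)=\{n\in\NN:\lfloor 2^{n+1}t\rfloor\text{ is odd}\}$, the set of places where $t$ has binary digit $1$. The map $D$ is Borel.

\begin{Lemma}[ZFDC]\label{Lcategory}
If $\chi$ is a coloring, then for some $k\in\ZZ$ the set $S_k=\{t\in[0,1):\chi(D(t))=k\}$ lacks the Baire property.
\end{Lemma}

\begin{proof}
By Baire's theorem some $S_k$ is not meager. Suppose that it has the Baire property. Then it is comeager in a dyadic interval $[j2^{-n},(j+1)2^{-n})\subseteq[0,1)$. Let $J$ be the left half of this interval and let $\delta=2^{-n-1}$. Both $S_k$ and $S_k-\delta$ are comeager in $J$, so there is $t\in J$ with $t,t+\delta\in S_k$. But $n\notin D(t)$ and $D(t+\delta)=D(t)\cup\{n\}$, so these two sets have different colors, a contradiction.
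\end{proof}

\subsection{Changing a digit of a Cohen real}
Besides the forcing theorem, we use three textbook facts \cite[Ch.~VII]{Kunen}.
\begin{itemize}
\item Every antichain of $\CC$ is countable.
\item Every subset of $\NN$ in the extension has a name of the form $\bigcup_m\{\check m\}\times W_m$, where each $W_m$ is an antichain.
\item If $\pi$ is an automorphism of $\CC$ and $q\Vdash\psi(\tau_1,\ldots,\tau_l)$, then $\pi q\Vdash\psi(\pi\tau_1,\ldots,\pi\tau_l)$. Moreover, $\pi$ fixes all check names.
\end{itemize}
The next two statements are schemes, with one instance for each defining formula.

\begin{Lemma}[ZFC]\label{Lforcing}
$\CC$ forces that no coloring is definable from a real and an ordinal.
\end{Lemma}

\begin{proof}
Code the real parameter by a subset of $\NN$. If the lemma fails for a formula $\varphi$, there are a condition $p$, an ordinal $\alpha$ and a name $\dot r=\bigcup_m\{\check m\}\times W_m$ as above such that
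\[
p\Vdash\text{``exactly one $y$ satisfies $\varphi(\dot r,\check\alpha,y)$, and it is a coloring.''}
\]
In forcing statements, let $\chi$ abbreviate ``the unique $y$ with $\varphi(\dot r,\check\alpha,y)$.''

The set $\bigcup_m W_m$ is countable. So there is $\xi<\omega_1$ such that no condition in it is defined anywhere on the row $\{\xi\}\times\NN$. Let $\dot c$ be the canonical name for the set of $n$ such that the generic function equals $1$ at $(\xi,n)$. Choose $q\le p$ and $k\in\ZZ$ with $q\Vdash\chi(\dot c)=\check k$. Since $q$ is finite, there is $n$ with $(\xi,n)\notin\operatorname{dom}q$.

Let $\pi$ be the automorphism of $\CC$ that interchanges the values $0$ and $1$ at the single point $(\xi,n)$. It fixes $q$, $\dot r$, $\check\alpha$ and $\check k$. Therefore $q\Vdash\chi(\pi\dot c)=\check k$ as well. But $\dot c$ and $\pi\dot c$ are forced to differ exactly at $n$. Thus $q$ forces that $\chi$ is not a coloring, contrary to $q\le p$.
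\end{proof}

\begin{Proposition}[ZFC]\label{Pforcing}
$\CC$ forces that, if $f\notin L^1$, no element of $Op(f^{\Join})$ is definable from a real.
\end{Proposition}

\begin{proof}
Argue in the extension, and suppose that $P\in Op(f^{\Join})$ is definable from a real $r$. The sequence $(u_n)$ of Lemma \ref{Linterface} is determined by its values at rational points. Hence one real codes both $r$ and $(u_n)$. The coloring $\chi_P$ is definable from that real, contrary to Lemma \ref{Lforcing}.
\end{proof}

\section{Proofs of the main results}\label{Proofs}

\subsection{Proof of Theorem \ref{T1}(a)}
Let $X=C((0,1])$ and $Y=X\cap L^1$. The operators on $X$ satisfying (II) are those of the form
\[
(Pg)(x)=\Lambda(g)-\int_x^1g,
\]
where $\Lambda:X\to\RR$ is arbitrary and is determined by $P$. Conditions (III) and (IV) say that $\Lambda$ is linear and equals $\int_0^1$ on $Y$.

The other two conditions then hold automatically. If $g_1=g_2$ near $0$, then $g_1-g_2\in Y$, so $(Pg_1-Pg_2)(x)=\int_0^x(g_1-g_2)$ vanishes near $0$. If $g>0$, then $Pg>0$ when $g\in Y$, and $(Pg)(x)\to-\infty$ as $x\to0$ otherwise.

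So $EI$ is in bijection with the set of linear extensions of $\int_0^1$ from $Y$ to $X$. That set is in bijection with $\RR^B$, where $B$ is a Hamel basis of a complement of $Y$. We have $|B|\le|X|=\mathfrak c$. The functions $x^{-s}$, $s\ge1$, are linearly independent modulo $Y$, because a nontrivial combination is asymptotic at $0$ to its most singular term. Hence $|B|=\mathfrak c$ and $|EI|=\mathfrak c^{\mathfrak c}=2^{\mathfrak c}$. \qed

\subsection{Proof of Theorem \ref{T1}(b) and (c)}
If $f\in L^1$, then $(Pg)(x)=\int_0^xg$ defines an element of $Op(f^{\Join})$. It is continuous, hence Borel, since for $g_1,g_2\in f^{\Join}$ and $0<\epsilon<1$,
\[
\sup_{(0,1]}|Pg_1-Pg_2|\le 2\int_0^\epsilon|f|+\sup_{[\epsilon,1]}|g_1-g_2|.
\]

Now let $f\notin L^1$ and $P\in Op(f^{\Join})$. By Lemmas \ref{Linterface} and \ref{Lcategory}, some level set of the function
\[
t\mapsto\lfloor(Pg_{D(t)})(1)\rfloor,\qquad t\in[0,1),
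\]
lacks the Baire property. This proves (c). If $P$ were Borel, this function would be Borel, and all its level sets would have the Baire property. This proves (b). \qed

\subsection{Proof of Theorem \ref{T1}(d)}
We recall the basic properties of $L(\RR)$, provable in ZFC \cite[\S11]{Kanamori}. It is an inner model of ZFDC that contains all subsets of $\NN$, and each of its elements is $\Phi(\alpha,r)$ for some ordinal $\alpha$ and real $r$, where $\Phi$ is a fixed map definable in $L(\RR)$.\footnote{For Dependent Choice, let $R\in L(\RR)$ be a relation in which every point has a successor. Given $x_n$, choose a real $r_n$ such that some $\Phi(\alpha,r_n)$ is a successor of $x_n$, and let $x_{n+1}$ be the one with least $\alpha$. The sequence $(r_n)$ is coded by a real, and from it $(x_n)$ can be recovered inside $L(\RR)$.}

Work in an extension by $\CC$. Suppose that $L(\RR)$ satisfies ``$Op(f^{\Join})\ne\emptyset$ for some $f\notin L^1$.'' Lemma \ref{Linterface}, applied inside $L(\RR)$, gives a coloring $\chi\in L(\RR)$. Since $L(\RR)$ contains all subsets of $\NN$, the map $\chi$ is a coloring in the extension too. It has the form $\Phi(\alpha,r)$, which contradicts Lemma \ref{Lforcing}. Thus the statement fails in a model of ZFDC. \qed

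\subsection{Proof of Theorem \ref{T2}}
Let $f(x)=1/x$, which is smooth and not in $L^1$. Every element of $EI$ restricts to an element of $Op(f^{\Join})$. So all the statements in question are theorems of ZFC by Theorem \ref{T1}(a), and ZFDC cannot refute them. Each implies the statement in Theorem \ref{T1}(d), so ZFDC cannot prove them. \qed

\subsection{Proof of Theorem \ref{T3}}
If $T$ proved the quoted sentence, then by stability $T$ would prove that $\CC$ forces it. By Proposition \ref{Pforcing}, $T$ proves that $\CC$ forces its negation. Then $T$ would be inconsistent. \qed

\subsection{Proof of Theorem \ref{T4}}
For (i)$\Rightarrow$(ii), take the Lebesgue integral from $0$ on $f^{\Join}$, where $f$ is the unique continuous function coded by $E$. For (ii)$\Rightarrow$(iii), take the function on $\{0\}$ whose value is the given operator.

Assume (iii) and argue in $T$. Forcing does not change the integers, so the presentation of $E$ defines the same set in an extension by $\CC$. By stability, in the extension $E$ codes a continuous function $f^*$, and some element of $Op((f^*)^{\Join})$ is definable from a real. By Proposition \ref{Pforcing}, $f^*\in L^1$.

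The functions $f$ and $f^*$ agree at rational points. Riemann sums with rational nodes therefore give $\int_{1/m}^1|f|=\int_{1/m}^1|f^*|$ for every $m\ge1$. These numbers are bounded, so $f\in L^1$. This is (i). \qed

\end{document}
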